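\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{co}[te]{Corollary}
\newtheorem{qu}[te]{Question}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}

\title[Automorphisms of relatively hyperbolic groups]{Acylindrical hyperbolicity and automorphisms of relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

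\begin{abstract}
Let $G$ be a finitely generated, non-elementary relatively hyperbolic group. We show that $\Aut(G)$ is acylindrically hyperbolic, with no assumption on the peripheral subgroups. It follows that $G$ has property $R_\infty$ and carries an infinite-dimensional space of $\Aut(G)$-invariant homogeneous quasimorphisms.
\end{abstract}

\maketitle

\section{Introduction}

A group is acylindrically hyperbolic if it has a non-elementary acylindrical action on a hyperbolic space \cite{Osi16}. Many groups pass this property on to their automorphism group (see \cite{Gen19,GH21,SV26,Sor26}), and Genevois asked in \cite{Gen24} whether all finitely generated ones do. The purpose of this note is to settle the relatively hyperbolic case of his question.

\begin{qu}\label{question}
Let $G$ be a finitely generated, non-elementary relatively hyperbolic group. Is $\Aut(G)$ acylindrically hyperbolic?
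\end{qu}

Genevois gave a positive answer for one-ended hyperbolic groups in \cite{Gen19}. The strongest results so far are due to Genevois and Horbez \cite{GH21}. They treat groups with infinitely many ends, and they prove that the group $\Aut(G,\cP)$ of automorphisms preserving a given proper peripheral structure $\cP$ is acylindrically hyperbolic. This answers Question \ref{question} when no member of $\cP$ is itself relatively hyperbolic, because $\cP$ is then preserved by all automorphisms. However, there are one-ended relatively hyperbolic groups, with infinite outer automorphism group, which have no such structure (see Section \ref{examples}). In general, an automorphism may send a parabolic subgroup to a non-parabolic one. We remove the hypothesis on $\cP$.

\begin{te}\label{main}
If $G$ is a finitely generated, non-elementary relatively hyperbolic group, then $\Aut(G)$ is acylindrically hyperbolic.
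\end{te}

This is deduced from the following alternative. We say that an action of $G$ \emph{extends to $\Aut(G)$} if there is an action of $\Aut(G)$ on the same space in which each inner automorphism $\ad(g)$ acts as $g$.

\begin{te}\label{alternative}
Let $G$ be a finitely generated, one-ended, non-elementary relatively hyperbolic group. At least one of the following holds.
\begin{enumerate}
\item $G$ has a minimal action on a simplicial tree, with no global fixed point, such that the pointwise stabilizers of segments of length $3$ have bounded order, and this action extends to $\Aut(G)$.
\item $G$ is hyperbolic relative to a finite, possibly empty, collection $\mathcal{R}$ of proper subgroups such that $\Aut(G,\mathcal{R})=\Aut(G)$.
\end{enumerate}
\end{te}

\begin{rque}
In Theorems \ref{main} and \ref{alternative}, the group $G$ need not be finitely presented, and its finite subgroups may have unbounded order. Finite generation cannot be dropped (see Section \ref{examples}). We do not address Genevois's question for groups that are not relatively hyperbolic.
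\end{rque}

The proof is modelled on Andr\'e's proof \cite{And22} that acylindrical hyperbolicity passes from an existentially closed subgroup to a finitely presented overgroup. He chooses a discriminating sequence of morphisms which is the identity on two prescribed loxodromic elements, and passes to an ultralimit. If the sequence diverges, the Rips machine of Groves and Hull \cite{GrH19} gives a splitting. If it does not, the prescribed elements control the limit taken without rescaling.

\smallskip

We run this alternative on sequences of automorphisms, and each case needs a new ingredient. In the divergent case, we make the splitting invariant by using the JSJ decomposition over the subgroups that are elementary for all the images of $\cP$ at once. In the bounded case, we prescribe the sequence on every finitely generated subgroup: it is eventually a conjugation on those that have only finitely many images up to conjugation, and it escapes to infinity on the others. For a suitable $\cP$, this forces the peripheral subgroups to be elliptic in a Bass--Serre tree attached to the limit, and $\Aut(G,\cP)$ turns out to have finite index.

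\smallskip

Recall that $G$ has \emph{property $R_\infty$} if, for every $\varphi\in\Aut(G)$, the action $x\cdot g=xg\varphi(x)^{-1}$ of $G$ on itself has infinitely many orbits. Levitt and Lustig established it for non-elementary hyperbolic groups \cite{LL00}. The relatively hyperbolic case was stated by Fel'shtyn \cite{Fel10}, but the complete proofs that we know of require infinitely many ends or hypotheses on the peripheral subgroups; see \cite{FIMSW}. The same is true of the construction of invariant quasimorphisms by Fournier-Facio and Wade \cite{FW23}. Theorem \ref{main} gives both results in full.

\begin{co}\label{coro}
Let $G$ be a finitely generated, non-elementary relatively hyperbolic group.
\begin{enumerate}
\item The space of $\Aut(G)$-invariant homogeneous quasimorphisms on $G$ is infinite-dimensional.
\item $G$ has property $R_\infty$.
\item For $\varphi\in\Aut(G)$, the group $G\rtimes_\varphi\Z$ is acylindrically hyperbolic if and only if $\varphi$ has infinite order in $\Out(G)$.
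\end{enumerate}
\end{co}

Several other ideas used below have earlier sources. Limits of sequences of automorphisms go back to Paulin \cite{Pau91}. They were used for relatively hyperbolic groups by Belegradek and Szczepa\'nski \cite{BS08} and by Dru\c{t}u and Sapir \cite{DS08}, and bounded sequences of morphisms to such groups are studied in \cite{GrH19}. The idea of proving that $\Aut(G)$ is acylindrically hyperbolic through its action on a JSJ tree comes from \cite{Gen19}.

\section{Relatively hyperbolic groups}

An isometric action on a metric space is \emph{acylindrical} if, for each $\varepsilon\geq 0$, there are $R$ and $N$ such that no more than $N$ group elements move both of two given points at distance at least $R$ by at most $\varepsilon$. Throughout, finite groups count as virtually cyclic, actions on simplicial trees are without inversion, and $\omega$ is a non-principal ultrafilter on $\mathbb{N}$.

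\smallskip

Let $G$ be a group with a finite symmetric generating set $S$, and let $\cP=\{P_1,\ldots,P_m\}$ be a possibly empty collection of infinite subgroups. The \emph{coned-off graph} $X$ is obtained from the Cayley graph of $G$ by adding, for each $i$ and each coset $gP_i$, a \emph{cone vertex} joined by an edge to every element of the coset.

\begin{de}[see \cite{Bow12,Hru10}]
The group $G$ is \emph{hyperbolic relative to $\cP$} if $X$ is hyperbolic and \emph{fine}, which means that each edge lies in finitely many circuits of any given length. We then call $\cP$ a \emph{peripheral structure}. It is \emph{proper} if $P_i\neq G$ for all $i$. The group $G$ is \emph{non-elementary relatively hyperbolic} if it has a proper peripheral structure and is not virtually cyclic.
\end{de}

Finite peripheral subgroups can always be discarded, so nothing is lost by taking the $P_i$ infinite. The conjugates of the $P_i$ are the \emph{maximal parabolic} subgroups, and their subgroups are \emph{parabolic}. A subgroup is \emph{elementary} if it is parabolic or virtually cyclic. We write $\Aut(G,\cP)$ for the group of automorphisms that permute the maximal parabolic subgroups. We use the following standard facts.

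\begin{enumerate}
\item[(F1)] Each $P_i$ is finitely generated and undistorted, and distinct cone vertices have distinct stabilizers \cite[Propositions 2.29 and 2.36, Lemma 5.4]{Osi06}.
\item[(F2)] An infinite elementary subgroup $A$ lies in a unique maximal elementary subgroup $E(A)$, which is its own normalizer. Maximal parabolic subgroups are of this form. There is a bound on the order of $E(A)\cap E(B)$ for $E(A)\neq E(B)$ \cite[Lemma 3.1]{GL15}.
\item[(F3)] A subgroup that does not contain the free group $F_2$ is elementary \cite{Tuk94}.
\item[(F4)] The action of $G$ on $X$ is acylindrical \cite[Proposition 5.2]{Osi16}.
\item[(F5)] A finitely generated undistorted subgroup $H$ is hyperbolic relative to representatives of the finitely many $H$-conjugacy classes of its infinite intersections with maximal parabolic subgroups \cite[Theorems 1.5 and 9.1]{Hru10}.
\item[(F6)] If each $P_i$ is hyperbolic relative to a collection $\cP_i$, then $G$ is hyperbolic relative to $\cP_1\cup\cdots\cup\cP_m$ \cite[Corollary 1.14]{DS05}.
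\end{enumerate}

\begin{lemme}\label{intersection}
Let $\cP$ be a proper peripheral structure on $G$. If $\Aut(G,\cP)$ has finite index in $\Aut(G)$, then there is a proper peripheral structure $\mathcal{R}$ with $\Aut(G,\mathcal{R})=\Aut(G)$.
\end{lemme}

\begin{proof}
Given two peripheral structures, (F1), (F5) and (F6) provide a third one whose maximal parabolic subgroups are the infinite intersections $P\cap Q$, where $P$ is maximal parabolic for the first structure and $Q$ for the second. By assumption, the set of maximal parabolic subgroups of $\cP$ has finitely many images under $\Aut(G)$. Intersecting all of them gives $\mathcal{R}$.
\end{proof}

\begin{de}
A peripheral structure $\cP$ is \emph{indecomposable} if there is an integer $M\geq 1$ with the following two properties.
\begin{enumerate}
\item Two distinct maximal parabolic subgroups have at most $M$ elements in common.
\item Whenever some $P_i$ acts on a tree with edge stabilizers of order at most $M$, it fixes a vertex.
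\end{enumerate}
\end{de}

\begin{lemme}\label{indecomposable}
If $G$ has a proper peripheral structure, then it has one that is proper and indecomposable.
\end{lemme}

\begin{proof}
Let $\cP$ be proper. By (F2), there is an integer $M$ satisfying the first property. By Linnell's accessibility theorem \cite{Lin83}, each $P_i$ is the fundamental group of a finite graph of groups whose edge groups have order at most $M$, and whose vertex groups are finitely generated and do not split over subgroups of order at most $M$. The group $P_i$ is hyperbolic relative to the infinite vertex groups. By (F6), these vertex groups, for $1\leq i\leq m$, form a proper peripheral structure $\cP'$ on $G$. It satisfies the second property.

Consider two distinct maximal parabolic subgroups of $\cP'$. Either they lie in distinct maximal parabolic subgroups of $\cP$, or they lie in the same one and fix distinct vertices of its Bass--Serre tree. In both cases they have at most $M$ elements in common.
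\end{proof}

\section{Proof of Theorems \ref{main} and \ref{alternative}}

We start by explaining the use of the first conclusion of Theorem \ref{alternative}. Suppose that a group acts on a tree, and that the pointwise stabilizers of segments of length $3$ have bounded order. If the group preserves a line, or if it fixes an end and contains a hyperbolic element, then the kernel of its action on the line, or of the translation morphism at the end, is finite. The group is then virtually cyclic.

\begin{lemme}\label{tree}
Let $G$ be a finitely generated group which is not virtually cyclic. If $G$ has an action on a tree as in Theorem \ref{alternative}(1), then $\Aut(G)$ is acylindrically hyperbolic.
\end{lemme}

\begin{proof}
Call the tree $T$. The group $G$ contains a hyperbolic element $a$. By the observation above, $G$ fixes no end and preserves no line. Hence $\Aut(G)$ acts minimally, fixes no end, and is not virtually cyclic. By \cite[Theorem 2.1]{MO15}, such a group is acylindrically hyperbolic as soon as some segment has finite pointwise stabilizer. We construct such a segment.

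\smallskip

Let $J=[p,q]$ be a segment of length $3$ in the axis of $a$, oriented in the direction of translation. Its pointwise stabilizer $F$ in $G$ is finite. Say that $g\in G$ is \emph{positive} if the oriented segment $[p,gq]$ begins with $J$ and ends with $gJ$. Let $G_+$ be the subgroup generated by the positive elements. It contains $a$.

Suppose that $ga^{+\infty}\neq a^{-\infty}$. For large $N$, the line from $a^{-\infty}$ to $ga^{+\infty}$ runs through $a^{-N}J$ and then through $ga^NJ$. Thus $a^Nga^N$ is positive, and $g\in G_+$. Suppose now that $ga^{+\infty}=a^{-\infty}$. Choose $b\in G$ with $ba^{+\infty}\notin\{a^{+\infty},a^{-\infty}\}$. The previous case applies to $b$ and to $gb$, so again $g\in G_+$. Therefore $G$ is generated by finitely many positive elements $g_1,\ldots,g_k$.

\smallskip

Put $h_0=1$ and $h_i=g_1\cdots g_i$. The segments $h_{i-1}[p,g_iq]$ and $h_i[p,g_{i+1}q]$ overlap along $h_iJ$ with the same orientation. It follows that $I=[p,h_kq]$ contains $h_iJ$ for every $i$. Let $\varphi\in\Aut(G)$ fix $I$ pointwise. For $x\in J$ we have
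\[h_ix=\varphi\cdot(h_ix)=\varphi(h_i)(\varphi\cdot x)=\varphi(h_i)x,\]
so $\varphi(h_i)\in h_iF$. Since the $h_i$ generate $G$, only finitely many automorphisms fix $I$ pointwise.
\end{proof}

To produce invariant trees we use the JSJ theory of Guirardel and Levitt \cite{GL17}. Let $G$ be finitely generated and one-ended. Let $\cA$ and $\cH$ be conjugation-invariant families of subgroups, with $\cA$ closed under taking subgroups. An \emph{$(\cA,\cH)$-tree} is a minimal simplicial $G$-tree whose edge stabilizers belong to $\cA$ and in which every member of $\cH$ fixes a vertex. Its edge stabilizers are infinite, as $G$ is one-ended. A subgroup is \emph{small} if, in every $(\cA,\cH)$-tree, it fixes a point or an end, or preserves a line.

An equivalence relation $\sim$ on the infinite members of $\cA$ is \emph{admissible} if it satisfies three conditions:
\begin{itemize}
\item it is invariant under conjugation;
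\item $A\subset B$ implies $A\sim B$;
\item if $A\sim B$, and if $A$ and $B$ fix vertices $x$ and $y$ of an $(\cA,\cH)$-tree, then the stabilizer of every edge of $[x,y]$ is equivalent to $A$.
\end{itemize}
We write $G_{[A]}$ for the stabilizer of the class of $A$ under conjugation. In an $(\cA,\cH)$-tree $T$, the edges whose stabilizers lie in a given class form a subtree, called a \emph{cylinder}. The \emph{tree of cylinders} $T_c$ is bipartite. Its vertices are the cylinders and the vertices of $T$ that lie in at least two cylinders, and adjacency is given by membership.

\begin{te}[{see \cite[Corollary 9.1]{GL17}}]\label{JSJ}
Assume that $\cA$ contains all virtually cyclic subgroups and that $\sim$ is admissible. Assume that there is a bound on the order of the intersection of two inequivalent groups, and that each $G_{[A]}$ is small and belongs to $\cA$. Then there is an $(\cA,\cH)$-tree $T$, called a JSJ tree, with the following properties.
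\begin{enumerate}
\item For every automorphism $\varphi$ preserving $\cA$, $\cH$ and $\sim$, there is an automorphism $f_\varphi$ of $T_c$ such that $f_\varphi(gx)=\varphi(g)f_\varphi(x)$ for all $g\in G$ and $x\in T_c$.
\item If $T$ is a point, then $G$ is small, or the quotient of $G$ by a finite normal subgroup is the fundamental group of a compact hyperbolic $2$-orbifold.
\end{enumerate}
\end{te}

From now on, $G$ is a finitely generated group that is not virtually cyclic, $\cP$ is a proper peripheral structure on $G$, and $X$ is the coned-off graph. We set
\begin{align*}
\cA&=\{A\leq G \mid \varphi(A)\text{ is elementary for every }\varphi\in\Aut(G)\},\\
\cH&=\{A\in\cA \mid A\text{ is not virtually cyclic}\}.
\end{align*}
Both families are invariant under $\Aut(G)$. By (F3), every subgroup that does not contain $F_2$ belongs to $\cA$. Note that $G\notin\cA$.

\begin{lemme}\label{invariant}
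Suppose that $G$ is one-ended and not hyperbolic. If there is an $(\cA,\cH)$-tree which is not a point, then conclusion (1) of Theorem \ref{alternative} holds.
\end{lemme}

\begin{proof}
For infinite $A,B\in\cA$, write $A\sim B$ if $E(\varphi(A))=E(\varphi(B))$ for every $\varphi\in\Aut(G)$. This equivalence relation is invariant under $\Aut(G)$, and nested groups are equivalent. By (F2), there is a bound $C$ on the order of the intersection of two inequivalent groups. Since maximal elementary subgroups are their own normalizers, we also have
\[G_{[A]}=\bigcap_{\varphi\in\Aut(G)}\varphi^{-1}\big(E(\varphi(A))\big).\]
Hence $G_{[A]}$ belongs to $\cA$ and contains every group equivalent to $A$. It is virtually cyclic or belongs to $\cH$, so it is small.

Suppose that $A\sim B$, and that $A$ and $B$ fix vertices $x$ and $y$ of an $(\cA,\cH)$-tree. The group $G_{[A]}$ belongs to $\cH$ or contains $A$ with finite index, so it fixes a vertex $z$. Every edge of $[x,y]$ lies in $[x,z]$ or in $[z,y]$, and its stabilizer therefore contains $A$ or $B$.Thus $\sim$ is admissible, and Theorem \ref{JSJ} gives a JSJ tree $T$.

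\smallskip

Let $T'$ be an $(\cA,\cH)$-tree which is not a point. If $G$ fixed an end of $T'$ or preserved a line, any two edge stabilizers of $T'$ would lie in a common one. They would all be equivalent, and $G$ would equal some $G_{[A]}$, which is impossible because $G\notin\cA$. So $G$ is not small. As $G$ is not hyperbolic either, $T$ is not a point.

The group $G$ fixes no vertex of $T$, and it preserves no cylinder because $G\neq G_{[A]}$. Hence it fixes no vertex of $T_c$. A segment of length $3$ in $T_c$ contains two distinct cylinders among its vertices. Its pointwise stabilizer therefore lies in $G_{[A]}\cap G_{[B]}$ for some $A\not\sim B$, and has order at most $C$.

Each $f_\varphi$ preserves the minimal $G$-invariant subtree $T_0$ of $T_c$. Since $G$ is not virtually cyclic, it fixes no end of $T_0$ and preserves no line. So the identity is the only automorphism of $T_0$ that commutes with $G$ \cite[Lemma 2.1]{GH21}. Consequently the restriction of $f_\varphi$ to $T_0$ is determined by $\varphi$, and $\varphi\mapsto f_\varphi|_{T_0}$ extends the action of $G$ on $T_0$ to $\Aut(G)$.
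\end{proof}

The \emph{displacement} of an automorphism $\varphi$ of $G$ is
\[\lambda(\varphi)=\min_x\max_{s\in S}d(x,\varphi(s)x),\]
where $x$ ranges over the vertices of $X$. When the displacement is unbounded, we use the Rips machine in the following form, which applies by (F4). One-endedness rules out the other possible outcome of the machine, namely a splitting over a finite subgroup.

\begin{te}[{see \cite[Section 4]{GrH19} and \cite[Theorem 5.1]{Gui08}}]\label{rips}
Suppose that $G$ is one-ended. Let $(\varphi_n)$ be a sequence of automorphisms with $\lambda_n=\lambda(\varphi_n)\to\infty$, and let $x_n$ realize the minimum defining $\lambda_n$. The $\omega$-limit $X_\omega$ of the pointed spaces $(X,d/\lambda_n,x_n)$ is a real tree, on which $G$ acts through $(\varphi_n)$ with no global fixed point. Its minimal subtree $T$ has the following properties.
\begin{enumerate}
\item Pointwise stabilizers of non-degenerate arcs are finite-by-abelian. There is a constant $C_0$ such that an arc whose stabilizer has more than $C_0$ elements has the same stabilizer as each of its non-degenerate subarcs.
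\item There is a $G$-invariant family of non-degenerate closed subtrees of $T$, any two of which share at most one point, such that each arc is covered by finitely many of them. For each subtree $Y$ in this family, with stabilizer $G_Y$, one of the following holds:
\begin{itemize}
\item the action of $G_Y$ on $Y$ is simplicial;
\item $Y$ is a line;
\item modulo the kernel of its action on $Y$, the group $G_Y$ is the fundamental group of a compact $2$-orbifold and has virtually cyclic point stabilizers.
\end{itemize}
\end{enumerate}
\end{te}

\begin{lemme}\label{divergent}
Suppose that $G$ is one-ended and not hyperbolic. If $\lambda$ is unbounded on $\Aut(G)$, then there is an $(\cA,\cH)$-tree which is not a point.
\end{lemme}

\begin{proof}
We keep the notation of Theorem \ref{rips}. Let $H\in\cH$. We first show that $H$ fixes a point of $X_\omega$. Each $\varphi_n(H)$ is parabolic, so it fixes a cone vertex $y_n$. It is enough to prove that the $\omega$-limit of $d(x_n,y_n)/\lambda_n$ is finite. Suppose that it is not.

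Choose $\delta$ such that geodesic triangles in $X$ are $\delta$-thin, and let $R$ and $N$ be the acylindricity constants for $\varepsilon=\delta$. Take distinct elements $h_0,\ldots,h_N$ of $H$, of word length at most $L$ say. Each $\varphi_n(h_i)$ fixes $y_n$ and moves $x_n$ by at most $L\lambda_n$. For $\omega$-almost every $n$ we have $d(x_n,y_n)\geq L\lambda_n+R$. Then each $\varphi_n(h_i)$ moves the point of $[y_n,x_n]$ at distance $R$ from $y_n$ by at most $\delta$. This contradicts acylindricity.

\smallskip

Next we show that $H$ fixes a point of $T$. By projecting, we see that it fixes a point $y$ in the closure of $T$. Assume that $y\notin T$, and pick $z\in T$. Then $[z,y)\subset T$, and every element of $H$ fixes a terminal part of $[z,y)$. Choose $z'\in[z,y)$ such that $[z',y)$ is fixed by more than $C_0$ elements of $H$. By Theorem \ref{rips}(1), every element of $H$ fixes $z'$.

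\smallskip

It remains to extract a simplicial tree. Let $\Sigma$ be the skeleton of the family in Theorem \ref{rips}(2). This is the bipartite tree whose vertices are the subtrees in the family and the points that lie in at least two of them. A subgroup that fixes a point of $T$ fixes a vertex of $\Sigma$. Since $G$ is finitely generated and $T$ is minimal, $\Sigma$ has finitely many orbits of edges. So if all the actions of the groups $G_Y$ are simplicial, $T$ is itself a simplicial tree. Its edge stabilizers do not contain $F_2$, and after subdivision it is the required $(\cA,\cH)$-tree.

Otherwise, choose a subtree $Y$ on which the action is not simplicial. The kernel $K$ of the action of $G_Y$ on $Y$ is finite-by-abelian, and the stabilizers in $G_Y/K$ of the points of $Y$ are virtually cyclic. Collapse the edges of $\Sigma$ that are not incident to a translate of $Y$. In the resulting tree $\Sigma'$, edge stabilizers do not contain $F_2$, and the members of $\cH$ fix vertices. If $G$ fixes no vertex of $\Sigma'$, then the minimal subtree of $\Sigma'$ is as required.

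Suppose that $G$ fixes a vertex of $\Sigma'$. A vertex which is not a translate of $Y$ corresponds to a subtree of $T$ that meets $Y$ in at most one point, so by minimality it is not fixed by $G$. Hence $G=G_Y$. The subgroup $K$ is normal and elementary, so it is finite by (F2). As $G$ contains $F_2$, the subtree $Y$ is not a line, and $G/K$ is a $2$-orbifold group containing $F_2$. This makes $G$ hyperbolic, a contradiction.
\end{proof}

We turn to bounded sequences. Let $G^\omega$ be the ultrapower of $G$. It contains the diagonal copy of $G$ and the ultrapowers $P_i^\omega$. Let $\widehat G$ be the subgroup that they generate.

\begin{lemme}\label{amalgam}
The group $\widehat G$ is the fundamental group of the tree of groups with a central vertex carrying $G$, joined for each $i$ to a vertex carrying $P_i^\omega$ by an edge carrying $P_i$.
\end{lemme}

\begin{proof}
We have to show that $w=g_0p_1g_1\cdots p_kg_k$ is non-trivial in $G^\omega$ whenever $k\geq 1$, $g_j\in G$, $p_j\in P_{i_j}^\omega\setminus P_{i_j}$, and $g_j\notin P_{i_j}$ for those $1\leq j<k$ with $i_j=i_{j+1}$. Represent $p_j$ by a sequence $(p_{j,n})$ in $P_{i_j}$. Since $p_j\notin P_{i_j}$, this sequence lies outside any given finite set $\omega$-almost surely.

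Assume that $w=1$. For $\omega$-almost every $n$, we obtain a closed path in $X$ by reading fixed words in $S$ for the $g_j$, and reading $p_{j,n}$ as two edges through a cone vertex $c_j$. Its length $L$ does not depend on $n$, and $c_1,\ldots,c_k$ are its only cone vertices. The condition on the $g_j$ gives $c_j\neq c_{j+1}$.

If the $c_j$ are pairwise distinct, the path visits $c_1$ exactly once. If not, choose $j<j'$ with $c_j=c_{j'}$ and $j'-j$ minimal. The closed subpath between these two visits passes through $c_{j+1}$ exactly once. In both cases, for some $l$, the two edges representing $p_{l,n}$ lie in a common circuit of length at most $L$. Since $X$ is fine, $p_{l,n}$ belongs to a finite set that depends only on $L$. This is a contradiction.
\end{proof}

For a finitely generated subgroup $H\leq G$, put
\[\Aut_H(G)=\{\varphi\in\Aut(G)\mid \varphi|_H=\ad(g)|_H\text{ for some }g\in G\}.\]
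This is a subgroup of $\Aut(G)$ that contains $\Inn(G)$. We say that $H$ is \emph{rigid} if $\Aut_H(G)$ has finite index.

\begin{de}
A sequence $(\varphi_n)$ of automorphisms of $G$ is \emph{generic} if the following holds for every finitely generated subgroup $H$.
\begin{itemize}
\item If $H$ is rigid, then $\varphi_n\in\Aut_H(G)$ for all large $n$.
\item If $H$ is not rigid, then each coset $\alpha\Aut_H(G)$ contains $\varphi_n$ for only finitely many $n$.
\end{itemize}
\end{de}

\begin{lemme}\label{bounded}
Suppose that $\cP$ is indecomposable. Let $(\varphi_n)$ be a generic sequence such that $\lambda(\varphi_n)$ is bounded. Then, for every $P\in\cP$, the group $\varphi_n(P)$ is parabolic $\omega$-almost surely.
\end{lemme}

\begin{proof}
Composing the $\varphi_n$ with inner automorphisms affects neither the hypotheses nor the conclusion. We may therefore assume that each $\varphi_n(s)$, for $s\in S$, is a product of a bounded number of elements of $S\cup P_1\cup\cdots\cup P_m$. The sequence then defines an injective morphism $\varphi_\omega:G\to\widehat G$. Through it, $G$ acts on the Bass--Serre tree $\widehat T$ given by Lemma \ref{amalgam}. We write $G_v$ and $G_e$ for the stabilizers of a vertex and of an edge under this action. The translates of the vertex carrying $G$ are called \emph{central}, and the other vertices are called \emph{peripheral}. Each edge joins a central vertex to a peripheral one.

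Let $v$ be a central vertex. Its stabilizer in $\widehat G$ is $\hat gG\hat g^{-1}$ for some $\hat g=(g_n)$, so there is an injective morphism
\[\iota:G_v\to G,\qquad \iota(h)=\hat g^{-1}\varphi_\omega(h)\hat g.\]
The edges at $v$ correspond bijectively to the cosets $gP_i$. By (F1), they therefore correspond bijectively to the maximal parabolic subgroups of $G$. If $Q_e$ is the subgroup corresponding to the edge $e$, then $\iota(G_e)\subset Q_e$.

\smallskip

\emph{Claim 1. Every finitely generated subgroup $H\leq G_v$ is rigid, and $\iota|_H$ is the restriction of an inner automorphism of $G$.}

For $\omega$-almost every $n$ we have $\varphi_n|_H=\ad(g_n)\circ\iota|_H$. All these $\varphi_n$ lie in a single left coset of $\Aut_H(G)$. As the sequence is generic, $H$ is rigid, and $\varphi_n|_H$ is a conjugation for all large $n$. Hence so is $\iota|_H$.

\smallskip

Let $M$ be the constant in the definition of indecomposability, and fix $P\in\cP$. Call an edge $e$ of $\widehat T$ \emph{large} if $P\cap G_e$ has more than $M$ elements.

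\smallskip

\emph{Claim 2. A central vertex $v$ is incident to at most one large edge.}

Let $e$ and $e'$ be large edges at $v$. Choose finitely generated subgroups $D\leq P\cap G_e$ and $D'\leq P\cap G_{e'}$, each with more than $M$ elements. By Claim 1 applied to $\langle D,D'\rangle$, the groups $\iota(D)$ and $\iota(D')$ lie in a common conjugate $Q$ of $P$. So $Q\cap Q_e$ and $Q\cap Q_{e'}$ both have more than $M$ elements. Hence $Q_e=Q=Q_{e'}$, and $e=e'$.

\smallskip

By Claim 2, each connected component of the union of the large edges is a star, containing exactly one peripheral vertex. Collapsing these stars gives a tree on which $P$ acts with edge stabilizers of order at most $M$. By indecomposability, $P$ fixes a vertex of this tree. It therefore fixes a vertex $u$ of $\widehat T$.

Recall that $P$ is finitely generated. If $u$ is central, then $P$ is rigid by Claim 1, and $\varphi_n(P)$ is conjugate to $P$ for all large $n$. If $u$ is peripheral, then $\varphi_\omega(P)$ lies in a conjugate of some $P_i^\omega$, and $\varphi_n(P)$ lies in a conjugate of $P_i$ for $\omega$-almost every $n$.
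\end{proof}

\begin{proof}[Proof of Theorem \ref{alternative}]
If $G$ is hyperbolic, conclusion (2) holds with $\mathcal{R}$ empty. Assume that $G$ is not hyperbolic. By Lemma \ref{indecomposable}, we may choose $\cP$ proper and indecomposable.

\smallskip

\textbf{First case.} The displacement $\lambda$ is unbounded on $\Aut(G)$. Lemma \ref{divergent} gives an $(\cA,\cH)$-tree which is not a point, and conclusion (1) follows from Lemma \ref{invariant}.

\smallskip

\textbf{Second case.} The displacement $\lambda$ is bounded on $\Aut(G)$. By Lemma \ref{intersection}, conclusion (2) will follow if $\Aut(G,\cP)$ has finite index in $\Aut(G)$. Suppose that its index is infinite.

Enumerate the finitely generated subgroups of $G$ as $H_1,H_2,\ldots$, and the automorphisms of $G$ as $\alpha_1,\alpha_2,\ldots$ Let $B_n$ be the intersection of the groups $\Aut_{H_k}(G)$ with $k\leq n$ and $H_k$ rigid. It has finite index in $\Aut(G)$. By B.~H.~Neumann's lemma \cite{Neu54}, no group is a finite union of cosets of subgroups of infinite index. We can therefore choose $\varphi_n\in B_n$ such that
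\begin{itemize}
\item $\varphi_n\notin\Aut(G,\cP)$;
\item neither $\varphi_n$ nor $\varphi_n^{-1}$ belongs to $\alpha_j\Aut_{H_k}(G)$, for any $j,k\leq n$ with $H_k$ not rigid.
\end{itemize}
The sequences $(\varphi_n)$ and $(\varphi_n^{-1})$ are both generic, and both have bounded displacement. By Lemma \ref{bounded}, there is an integer $n$ such that $\varphi_n$ and $\varphi_n^{-1}$ both send parabolic subgroups to parabolic subgroups. Then $\varphi_n$ permutes the maximal parabolic subgroups, which contradicts $\varphi_n\notin\Aut(G,\cP)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Genevois and Horbez proved that $\Aut(G)$ is acylindrically hyperbolic if $G$ is finitely generated with infinitely many ends \cite[Theorem 1.1]{GH21}. They also proved that $\Aut(G,\mathcal{R})$ is acylindrically hyperbolic if $G$ is not virtually cyclic and is hyperbolic relative to a finite collection $\mathcal{R}$ of finitely generated proper subgroups \cite[Theorem 1.3]{GH21}.

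By the first result, we may assume that $G$ is one-ended, and apply Theorem \ref{alternative}. If conclusion (1) holds, we use Lemma \ref{tree}. If conclusion (2) holds, we use the second result, together with (F1).
\end{proof}

\begin{rque}
The second case above needs indecomposability. Let $G=A\ast B$ with $A\simeq B\simeq\Z^2$, let $a\in A$ and $b\in B$ be primitive, and take $\cP=\{A,B,\langle ab\rangle\}$. Up to conjugation, every automorphism of $G$ preserves $A\cup B$, so $\lambda$ is bounded. Yet the conjugacy class of $\langle ab\rangle$ has infinite orbit under $\Aut(A)$, so $\Aut(G,\cP)$ has infinite index.
\end{rque}

\section{Applications}

We now prove Corollary \ref{coro}. By (F2) and (F3), the centre $Z(G)$ is finite.

\begin{proof}[Proof of Corollary \ref{coro}]
Fournier-Facio and Wade proved that if $Z(G)$ has infinite index in $G$ and $\Aut(G)$ is acylindrically hyperbolic, then the invariant homogeneous quasimorphisms on $G$ form an infinite-dimensional space \cite[Theorem 5.1]{FW23}. Together with Theorem \ref{main}, this gives (1).

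\smallskip

For (2), we argue as in \cite[Section 8]{FIMSW}. Let $q$ be a non-zero invariant homogeneous quasimorphism, with defect $D$, and let $\varphi\in\Aut(G)$. Since $q(\varphi(x)^{-1})=-q(x)$, we have
\[\big|q\big(xg\varphi(x)^{-1}\big)-q(g)\big|\leq 2D\qquad\text{for all }x,g\in G.\]
So $q$ is bounded on each orbit of the twisted action. As $q$ is unbounded on $G$, there are infinitely many orbits.

\smallskip

For (3), put $\Gamma=G\rtimes_\varphi\Z$, and let $\rho:\Gamma\to\Aut(G)$ be the action by conjugation. If $\varphi$ has finite order in $\Out(G)$, then $\ker\rho$ is infinite and virtually cyclic. An acylindrically hyperbolic group has no such normal subgroup \cite[Section 7]{Osi16}.

If $\varphi$ has infinite order in $\Out(G)$, then $\ker\rho=Z(G)$ is finite. Take a non-elementary acylindrical action of $\Aut(G)$ on a hyperbolic space. The infinite normal subgroup $\Inn(G)$ acts non-elementarily \cite[Section 7]{Osi16}, and it lies in $\rho(\Gamma)$. Hence the action of $\Gamma$ through $\rho$ is acylindrical and non-elementary.
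\end{proof}

\section{Examples and counter-examples}\label{examples}

We first check that Theorem \ref{main} covers groups to which the results of \cite{GH21} on $\Aut(G)$ do not apply. Call an infinite finitely generated group \emph{NRH} if it has no proper peripheral structure. Behrstock, Dru\c{t}u and Mosher showed that Dunwoody's inaccessible group $J$ has no peripheral structure consisting of NRH subgroups \cite[Section 6]{BDM09}.

Let $K$ be an infinite torsion-free hyperbolic group with property (T). Osin's small cancellation theorem \cite[Theorem 2.4]{Osi10}, applied to the subgroup $K$ of $J\ast K$, gives a quotient $G_0$ of $K$ which is non-elementary and hyperbolic relative to a copy of $J$. Having property (T), the group $G_0$ is one-ended. Let $E$ be an infinite maximal elementary subgroup of $G_0$ which is not parabolic, and set
\[G=G_0\ast_E(E\times\Z^2).\]
This group is one-ended, and it is hyperbolic relative to $\cP=\{J,E\times\Z^2\}$ by \cite[Corollary 1.7]{Osi06b} and \cite[Theorem 0.1]{Dah03}. The action of $\mathrm{GL}_2(\Z)$ on the factor $\Z^2$ embeds $\mathrm{GL}_2(\Z)$ in $\Out(G)$.

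Suppose that $G$ had a peripheral structure $\mathcal{N}$ consisting of NRH subgroups. By (F1) and (F5), every member of $\mathcal{N}$ would be parabolic for $\cP$. A conjugate of such a member that meets $J$ in an infinite subgroup would then be contained in $J$. By (F5) again, $J$ would be hyperbolic relative to NRH subgroups, which is not the case.

\smallskip

Finally, as noted in \cite{GH21}, finite generation is necessary. The free group $F$ of countably infinite rank is isomorphic to $F\ast\Z$, so it is hyperbolic relative to a proper subgroup in the sense used for infinitely generated groups \cite{Osi06}. If $\Aut(F)$ acted acylindrically and non-elementarily on a hyperbolic space, then some $\ad(g)$ would be loxodromic, and its centralizer would be virtually cyclic \cite[Corollary 6.9]{Osi16}. But $g$ lies in a finitely generated free factor of $F$, and $\ad(g)$ commutes with all the automorphisms supported on a complementary factor. So $\Aut(F)$ is not acylindrically hyperbolic.

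\end{document}
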